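\documentclass[aps,pre,floats,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Clustering without degree correlations. An exact criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how much clustering a network can hold when the degrees of its vertices are independent both on edges and on triangles. Serrano and Bogu\~n\'a concluded that this requires weak transitivity, $\bar c(k)\le 1/(k-1)$. We show that the deciding quantity is instead $\theta=\max_k\bar c(k)\,\max_k[(k-1)\bar c(k)]/\bar m$, where $\bar m$ is the average edge multiplicity. For any degree distribution, and any clustering spectrum that decays to zero more slowly than $1/k$ up to a large enough cut-off, an uncorrelated network exists if and only if $\theta\le1$. The proof is constructive and includes the case of equality. For arbitrary spectra, $\theta\le1$ is necessary and $\theta\le1/4$ is sufficient. For unbounded degrees, the best constant in the inequality $\bar c(k)\le A/(k-1)$ is $\langle k(k-1)\rangle/\langle k\rangle$. In scale-free networks, the exact limit can exceed the weak transitivity bound by a power of the cut-off.
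\end{abstract}

\maketitle

\section{Introduction}
\label{Sec:Intro}
The habit of judging a network against chance goes back at least to Moreno and Jennings, who compared the choices made within real groups with choices drawn by lot~\cite{Moreno}. Such comparisons are most informative when one feature can be changed while the others stay neutral. Whether this can be done is a structural question, since the features of a graph constrain each other.

In complex networks, the classical instance is the interplay between clustering~\cite{Watts} and degree correlations~\cite{Soffer,SB2005}. Serrano and Bogu\~n\'a~\cite{SB} expressed it through the multiplicity of edges and the joint distribution of the degrees in a triangle. Reasoning with edges of multiplicity zero or one, they concluded that correlations can be absent from both edges and triangles only if the degree-dependent clustering coefficient obeys $\bar c(k)\le1/(k-1)$. This motivated their division of networks into weak and strong transitivity classes~\cite{SB,SBII}, and the statement passed into the review literature~\cite{DGM}. A complete graph shows that it has exceptions, but says nothing about the true limit for heterogeneous degrees.

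Later work supplied ensembles with edge-disjoint triangles~\cite{Newman,Miller}, with larger subgraphs~\cite{Gleeson,Karrer,BJR}, with prescribed multiplicities~\cite{Zlatic}, and with a tunable correlation coefficient~\cite{Ball}. Sharp bounds on clustering are known within hidden-variable ensembles~\cite{Brugman}, and the correlations induced by cliques and by triadic closure have been computed~\cite{Mann,Cirigliano}. The existence of a graph with given two-point correlations is completely understood~\cite{Amanatidis,Stanton}. When $\bar c(k)$ is prescribed as well, the standard generators are heuristic~\cite{Pusch,Gjoka}. In particular, Pusch, Weber and Porto~\cite{Pusch} could not reach the upper bound of Refs.~\cite{SB2005,SB}, and remarked that the clustering of low degrees restricts that of high degrees. To our knowledge, no necessary and sufficient condition has been given for the absence of correlations in strongly clustered networks.

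In this paper we give such a condition. Section~\ref{Sec:def} reviews the formalism and defines the problem. In Section~\ref{Sec:limit}, we derive a necessary condition and state the main result. Section~\ref{Sec:blocks} reduces the construction of uncorrelated networks to three linear conditions on a collection of small graphs. Section~\ref{Sec:exact}, the core of the paper, meets these conditions with no loss in the constant. Section~\ref{Sec:cons} works out the consequences for the two transitivity classes and for scale-free networks, and Section~\ref{Sec:concl} concludes.

\section{Clustering and edge multiplicity}
\label{Sec:def}
Let $P(k)$ be the degree distribution, with $P(0)=0$. The spectrum $\bar c(k)$ is the average clustering coefficient of the vertices of degree $k$, with $\bar c(1)=0$. Sums and suprema run over the degrees with $P(k)>0$. We write
\begin{equation}
q_k=\frac{kP(k)}{\langle k\rangle},\quad \mu_k=(k-1)\bar c(k),\quad \bar m=\sum_kq_k\mu_k .
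\label{defs}
\end{equation}
The multiplicity of an edge is the number of triangles that contain it. Its average is $\bar m$ over all edges, $\mu_k$ over the edges leaving class $k$, and $m_{kk'}$ over those between classes $k$ and $k'$.

Let $P(k,k')$ and $Q(k,k',k'')$ be the distributions of the degrees on a random edge and on a random triangle, with the vertices in random order. In any network, the marginals of $Q$ are~\cite{SB}
\begin{equation}
Q_k=\frac{q_k\mu_k}{\bar m},\qquad Q(k,k')=\frac{m_{kk'}P(k,k')}{\bar m},
\label{marg}
\end{equation}
and the multiplicities satisfy
\begin{equation}
m_{kk'}\le\min(k,k')-1 .
\label{cap}
\end{equation}
Following Ref.~\cite{SB}, a network is uncorrelated on edges and on triangles when
\begin{equation}
P(k,k')=q_kq_{k'},\quad Q(k,k',k'')=Q_kQ_{k'}Q_{k''}.
\label{fact}
\end{equation}
In this case, averaging Eq.~(\ref{cap}) over $k'$ gives the bound of Refs.~\cite{SB2005,SB},
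\begin{equation}
\bar c(k)\le\lambda(k)=\sum_{k'}q_{k'}\frac{\min(k,k')-1}{k-1}.
\label{lambda}
\end{equation}

Now let $P$ and $\bar c$ be prescribed, with $\langle k\rangle<\infty$ and $0<\bar m<\infty$. They fix $q_k$ and $Q_k$. We call the spectrum {\it attainable} if there is a sequence of finite simple graphs whose functions $P(k)$, $\bar c(k)$, $P(k,k')$ and $Q(k,k',k'')$ converge, entry by entry, to the prescribed ones and to Eq.~(\ref{fact}). The factorization is required of all classes, including $k=1$, which was exempted in Ref.~\cite{SBII}. As in Ref.~\cite{SB}, connectedness is not imposed. It could not be in general, since a triangle with three vertices of degree two is isolated.

\section{The limit imposed by the absence of correlations}
\label{Sec:limit}
Consider a sequence of graphs that attains $\bar c$. The limits in Eq.~(\ref{fact}) are normalized, so the marginals converge too. The first identity in Eq.~(\ref{marg}), applied to a class with $\mu_k>0$, shows that the average multiplicity converges to $\bar m$. The second one then gives, in the limit,
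\begin{equation}
m_{kk'}=\frac{\mu_k\mu_{k'}}{\bar m}.
\label{mprod}
\end{equation}
By Eq.~(\ref{cap}), $\bar c(k)\mu_{k'}\le\bar m$ for all $k$ and $k'$. With $c_M=\sup_k\bar c(k)$ and $\mu_M=\sup_k\mu_k$, this reads
\begin{equation}
\theta\equiv\frac{c_M\,\mu_M}{\bar m}\le1 .
\label{theta}
\end{equation}
Rescaling $\bar c$ multiplies $\theta$ by the same factor. Thus Eq.~(\ref{theta}) limits the amplitude of a spectrum of given shape.

This derivation is elementary, and the difficulty lies in the converse. At $\theta=1$, the edges between the most clustered class and the class of largest $\mu_k$ must all be saturated with triangles, and yet the three degrees in a triangle must be independent. We shall see that this is possible when the large values of $\mu_k$ occur only at high degrees.

To be precise, let $\tilde c=\sum_kq_k\bar c(k)$. We call a spectrum {\it separated} if $\mu_M<\infty$, $\tilde c<c_M$, and
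\begin{equation}
\mu_k\le\frac{\mu_M}{7}\quad\mbox{for all}\quad k<k_s\equiv\frac{6\mu_M}{c_M-\tilde c}.
\label{sep}
\end{equation}
This property does not depend on the amplitude. In Section~\ref{Sec:cons} we show that every spectrum decaying to zero more slowly than $1/k$ has it, once the cut-off is large. Our main result is the following.

{\it For any degree distribution, a separated spectrum is attainable if and only if $\theta\le1$. An arbitrary spectrum is attainable if $\theta\le1/4$, and is not if $\theta>1$. In both attainable cases, if there are finitely many degrees and $P$ and $\bar c$ are rational, a single finite simple graph realizes $P$, $\bar c$ and Eq.~(\ref{fact}) exactly.}

Necessity has just been shown. The next two sections prove sufficiency.

\section{Assembling networks from blocks}
\label{Sec:blocks}
We build networks by gluing small graphs at their vertices, as in the subgraph models of Refs.~\cite{Newman,Miller,Karrer,BJR}. From here on, the letters $i,j,l,h$ also denote degrees.

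A {\it block} is a finite simple graph whose vertices, called {\it sites}, carry labels. The label $i$ of a site is the degree of the vertex that will occupy it. The degree $d$ of the site within its block must satisfy $1\le d\le i$. A vertex of degree $i$ has room for $\lfloor i/d\rfloor$ such sites, so each of them reserves $wd$ edge ends, where
\begin{equation}
w=\frac{i}{d\lfloor i/d\rfloor}\le\min\left\{2,\frac{1}{1-d/i}\right\}.
\label{waste}
\end{equation}
Note that $w=1$ when $d=i$.

A {\it catalogue} is a countable collection of blocks with non-negative weights. We form three weighted totals over its blocks. The first, $T_{ijl}$, counts ordered triples of mutually adjacent sites with labels $i,j,l$. The second, $E_{ij}$, counts ordered pairs of adjacent sites with labels $i,j$. The third, $U_i$, is the sum of $wd$ over the sites with label $i$. We claim that {\it the spectrum is attainable whenever some catalogue satisfies}
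\begin{equation}
T_{ijl}=Q_iQ_jQ_l,\quad E_{ij}\le\frac{q_iq_j}{\bar m},\quad U_i\le\frac{q_i}{\bar m}.
\label{three}
\end{equation}

Suppose first that there are finitely many degrees and blocks, and that all data are rational. Take a number of copies of each block equal to $Z$ times its weight, with $Z$ chosen to make all the counts below even integers. Create $Zq_i/(i\bar m)$ vertices of class $i$, each with $i$ edge ends. Group the sites of label $i$ and degree $d$ into bundles of $\lfloor i/d\rfloor$. There are $ZU_i/i$ bundles of label $i$, so each can be assigned to its own vertex. Class $i$ is left with
\begin{equation}
\sum_jZ\left(\frac{q_iq_j}{\bar m}-E_{ij}\right)
\end{equation}
free ends. The terms of this sum are non-negative and symmetric in $i,j$. We may therefore pair the free ends so that the $j$th term counts those paired with class $j$. Each pair is treated as an additional block with two sites.

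At this point the gluing may have produced loops, multiple edges or unwanted triangles. They are removed by a standard covering construction. Consider the bipartite multigraph whose nodes are the vertices and the block copies, with one link for each site. Replace every node $u$ by nodes $(u,z)$, where $z$ is a binary vector with one entry per link. For each link $f$ between $u$ and $v$, join $(u,z)$ to $(v,z')$, where $z'$ is $z$ with its entry $f$ flipped. Every node keeps the same types of links, and all counts are multiplied by a common factor, which we absorb into $Z$.

A cycle in the new graph projects onto a closed non-backtracking walk that uses each link an even number of times. The links it uses contain a cycle, so the length of the shortest cycle at least doubles. After two such steps there are no cycles of length 2, 4 or 6. Hence the sites of a block occupy distinct vertices, two blocks share at most one vertex, and every triangle lies inside one block.

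The network is now simple, and each vertex has its intended degree. Its ordered edge and triangle counts are $Zq_iq_j/\bar m$ and $ZT_{ijl}$. This proves Eq.~(\ref{fact}). Moreover, the average multiplicity at class $i$ is
\begin{equation}
\frac{\bar m}{q_i}\sum_{j,l}T_{ijl}=\mu_i ,
\label{check}
\end{equation}
so the spectrum is the prescribed one.

In the general case, fix $\epsilon>0$. Keep finitely many blocks, with rational weights at most $1-\epsilon$ times the original ones, in such a way that $\sum T_{ijl}\ge1-2\epsilon$. The inequalities in Eq.~(\ref{three}) become strict, and only finitely many have a non-zero left side. They remain true when $\bar m$ and $q$ are replaced by close enough rational approximations, with $q$ of finite support. The assembly used only these inequalities, so it can be carried out. Letting $\epsilon$ and the approximation errors tend to zero, the normalized edge and triangle counts converge, as do $P(i)\propto q_i/i$ and the left side of Eq.~(\ref{check}). The claim follows.

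A change of variables will be convenient. Let
\begin{equation}
\ell_i=\frac{\mu_i}{c_M},\qquad L=\frac{\mu_M}{c_M},
\end{equation}
so that $\ell_i\le\min(i-1,L)$. Only the {\it active} classes, those with $\ell_i>0$, will appear as labels. Define
\begin{equation}
B_{ij}\equiv\theta\,\frac{q_iq_j}{\bar m}=\frac{L\,Q_iQ_j}{\ell_i\ell_j},
\label{budget}
\end{equation}
where the second form holds for active classes. When $\theta\le1$, the inequalities in Eq.~(\ref{three}) follow from
\begin{equation}
E_{ij}\le B_{ij},\qquad U_i\le\sum_jB_{ij}.
\label{goal}
\end{equation}

\subsection{Tripartite blocks}
Let $\mathcal A$ be a set of active classes, with $Q(\mathcal A)=\sum_{i\in\mathcal A}Q_i$, and put $s_{ij}=\lfloor\min(i,j)/2\rfloor$. For each ordered triple $(i,j,l)$ of classes in $\mathcal A$, take the complete tripartite graph whose parts have labels $i,j,l$ and sizes $s_{jl},s_{il},s_{ij}$. A site in the first part has degree $s_{il}+s_{ij}\le i$, and similarly for the other parts. Give this block the weight $Q_iQ_jQ_l/(6s_{ij}s_{il}s_{jl})$.

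Summing over the six orderings of the parts gives $T_{ijl}=Q_iQ_jQ_l$ on $\mathcal A$. Since $2s_{ij}\ge\min(\ell_i,\ell_j)$, the edge count is
\begin{equation}
E^{(0)}_{ij}=\frac{Q(\mathcal A)Q_iQ_j}{s_{ij}}\le2Q(\mathcal A)\frac{\max(\ell_i,\ell_j)}{L}B_{ij}.
\label{tri}
\end{equation}
If $\mathcal A$ contains all active classes, then $E_{ij}\le2B_{ij}$ and, by Eq.~(\ref{waste}), $U_i\le4\sum_jB_{ij}=4\theta q_i/\bar m$. Therefore every spectrum with $\theta\le1/4$ is attainable.

\section{Reaching the limit}
\label{Sec:exact}
Tripartite blocks lose a factor two in the multiplicities and another in the packing of sites. We now remove both losses for a separated spectrum with $\theta\le1$. The idea is to place the hubs in a clique joined to all the other sites of a block, which saturates the edges between the two groups. The clique must be large enough to provide the triangles with two hubs, but not so large that it creates too many with three.

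\subsection{Light classes and hubs}
We call an active class {\it light} if its degree is below $k_s$, and a {\it hub} class otherwise. With $g=\tilde c/c_M$ we have $k_s=6L/(1-g)$, and light classes have $\ell_i\le L/7$.

Since $\bar c(k)\le\mu_M/(k-1)$, the value $c_M$ is reached at some degree $k$. There $1\le k-1=\ell_k\le L$, so $k\le2L<k_s$. This class is light, which implies
\begin{equation}
L\ge7 .
\label{L7}
\end{equation}
Hub classes exist by Eq.~(\ref{sep}). Their total weight $p=\sum_hQ_h$ thus lies strictly between 0 and 1. Below, $h,h'$ denote hub classes and $i,j$ light ones.

Outside the tripartite blocks, a light site of label $i$ will always have degree
\begin{equation}
d_i=\min\{i,\lceil2\ell_i\rceil+1\}.
\end{equation}
Let $w_i$ be the corresponding factor in Eq.~(\ref{waste}), and let $r_i=\ell_i/(d_i-1)$. If $d_i=i$, then $w_i=1$ and $r_i=\bar c(i)/c_M$. Otherwise $w_i\le2$ and $r_i\le1/2$. In both cases,
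\begin{equation}
w_ir_i\le1,\qquad r_i\le\frac12\left(1+\frac{\bar c(i)}{c_M}\right)\le1 .
\label{wr}
\end{equation}
We also set $x_i=d_i-2$ and $X=2L/7$, so that $0\le x_i<X$, and
\begin{equation}
S=\sum_iQ_ix_i,\qquad W=S+pX .
\end{equation}
Since $S\le(1-p)X$, we have $pX\le W\le X$.

The labels of the hub sites in a block are drawn independently with probabilities $Q_h/p$. This means that the weight of the block is divided among all labelings in these proportions. Every count is then proportional to $Q_h$ in each hub index, and only its sum over hub indices has to be adjusted.

\subsection{Triangles}
The catalogue has four kinds of blocks, one for each possible number of hubs in a triangle.

{\it No hubs.} We use the tripartite blocks with $\mathcal A$ equal to the set of light classes. No other block will contain a triangle of light sites.

{\it One hub.} For each ordered pair $(i,j)$, including $i=j$, define
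\begin{equation}
\beta_{ij}=\frac{p\,x_ix_j}{W}\le\min(x_i,x_j).
\label{beta}
\end{equation}
Let $b$ take the values $\lfloor\beta_{ij}\rfloor$ and $\lceil\beta_{ij}\rceil$, with probabilities $\pi_b$ such that its mean is $\beta_{ij}$. We denote averages over $b$ by $\mathbb E_{ij}$.

A {\it cell} is a complete bipartite graph with $x_j+1-b$ sites of label $i$ on one side and $x_i+1-b$ sites of label $j$ on the other. Both numbers are positive. Take the smallest number of disjoint cells that contain at least $2L$ sites in total. Join all these sites to a clique of $b+1$ hub sites, which we call the {\it spine}. The light sites then have degrees $d_i$ and $d_j$.

We choose the weight of this block so that its weighted number of cell edges is $pQ_iQ_j\pi_b/[2(b+1)]$. Each cell edge forms $b+1$ triangles with the spine. Adding the pairs $(i,j)$ and $(j,i)$, or the two orientations of each edge when $i=j$, we obtain $T_{ijh}=Q_iQ_jQ_h$.

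{\it Two hubs.} The previous blocks already contain triangles of this type. An edge from a site of label $i$ to the spine lies in $x_i+1-b$ triangles with a second light site, and in $b$ triangles with a second hub. Their contribution to $T_{ihh'}$ is therefore $\tau_iQ_iQ_hQ_{h'}$, where
\begin{equation}
\tau_i=\frac1p\sum_jQ_j\,\mathbb E_{ij}\!\left[\frac{b}{x_i+1-b}\right].
\end{equation}
If $x_i=0$, then $\tau_i=0$. If $x_i>0$, then $S>0$ and $\beta_{ij}<x_i$. The denominator is at most $x_i$ whenever $b\ne0$, and it always exceeds $x_i-\beta_{ij}$. Hence
\begin{equation}
\frac{px_j}{W}\le\mathbb E_{ij}\!\left[\frac{b}{x_i+1-b}\right]\le\frac{px_j}{W-px_j}\le\frac{px_j}{S},
\end{equation}
and summing over $j$ gives $S/W\le\tau_i\le1$. For every light class, then,
\begin{equation}
0\le\tau_i\le1,\qquad(1-\tau_i)\,x_i\le\frac{pX}{W}\,x_i .
\label{tau}
\end{equation}

The missing triangles are supplied by {\it books}. A book has $\lceil2L\rceil$ mutually non-adjacent sites of label $i$, all joined to a spine of $d_i$ hub sites. It has no triangle with two light sites. We weight it so that it contributes $(1-\tau_i)Q_iQ_hQ_{h'}$ to $T_{ihh'}$.

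{\it Three hubs.} We must check that the spines do not exceed the allowed total $p^3$. A block with a spine of size $s$ and $n$ light sites has $s(s-1)(s-2)$ ordered triples of hubs, and $ns(s-1)$ ordered triples of type (light, hub, hub). We can thus count the former by charging $(s-2)/n$ to each of the latter, with $n\ge2L$.

Consider the charged triples whose light label is $i$. Those in blocks with cells have total weight $\tau_iQ_ip^2$, and for them $s-2\le\beta_{ij}\le pXx_i/W$. Those in books have total weight $(1-\tau_i)Q_ip^2$, and for them $s-2=x_i$. By Eq.~(\ref{tau}), the spines contribute at most
\begin{equation}
\frac{p^2}{2L}\sum_iQ_i\,\frac{2pXx_i}{W}=p^3\,\frac{X}{L}\,\frac{S}{W}<p^3 .
\end{equation}
The remainder is supplied by cliques of $\lceil2L\rceil+2$ hub sites. The triangle condition in Eq.~(\ref{three}) now holds for all labels.

\subsection{Edges}
An edge between two hubs lies in at least $2L$ triangles. An edge between a light site of label $i$ and a hub lies in exactly $d_i-1$. Summing the triangle counts over their third index and using $\ell_h\le L$ in Eq.~(\ref{budget}), we find
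\begin{align}
E_{hh'}&\le\frac{Q_hQ_{h'}}{2L}\le\frac12B_{hh'},\label{Ehh}\\
E_{ih}&=\frac{Q_iQ_h}{d_i-1}\le r_iB_{ih}.\label{Eih}
\end{align}

Edges between light sites have two sources. By Eq.~(\ref{tri}), the tripartite blocks give
\begin{equation}
E^{(0)}_{ij}\le\frac{2(1-p)}{7}B_{ij}.
\label{E0}
\end{equation}
The cells give $E^{(1)}_{ij}=Q_iQ_j\,\mathbb E_{ij}[p/(b+1)]$. Since $b+1\ge\max(1,\beta_{ij})$,
\begin{align}
\frac{p\,(d_i-1)(d_j-1)}{b+1}&=\frac{W\beta_{ij}+p(x_i+x_j+1)}{b+1}\nonumber\\
&\le X+p(2X+1).
\end{align}
By Eq.~(\ref{L7}), the last expression is at most $(2+5p)L/7$, so
\begin{equation}
E^{(1)}_{ij}\le r_ir_j\,\frac{2+5p}{7}B_{ij}.
\label{E1}
\end{equation}
The two sources add up to at most $(4+3p)B_{ij}/7$. The first inequality in Eq.~(\ref{goal}) therefore holds for all pairs of classes.

\subsection{Vertices}
For a light class, Eq.~(\ref{wr}) and Eqs.~(\ref{Eih})--(\ref{E1}) give
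\begin{align}
U_i&\le\sum_j\left(2E^{(0)}_{ij}+w_iE^{(1)}_{ij}\right)+w_i\sum_hE_{ih}\nonumber\\
&\le\frac{6+p}{7}\sum_jB_{ij}+\sum_hB_{ih},
\end{align}
which is within the bound of Eq.~(\ref{goal}).

The degree of a hub site is less than $2L+x_i+x_j+2$ in a block with cells, less than $2L+x_i+2$ in a book, and less than $2L+2$ in a clique. In all cases it is less than $2L+2X+2\le3L$. Its label is at least $k_s=6L/(1-g)$. The site is therefore admissible, and Eq.~(\ref{waste}) gives $w\le2/(1+g)$.

This waste is paid for by the edges that the blocks leave unused. By Eqs.~(\ref{wr}), (\ref{Ehh}) and (\ref{Eih}), with $k$ running over all classes,
\begin{align}
\sum_kE_{hk}&\le\sum_k\frac12\left(1+\frac{\bar c(k)}{c_M}\right)B_{hk}\nonumber\\
&=\frac{1+g}{2}\sum_kB_{hk},
\end{align}
where we used $B_{hk}\propto q_k$. Multiplying by $2/(1+g)$ yields $U_h\le\sum_kB_{hk}$, and Eq.~(\ref{goal}) is established. Finally, if there are finitely many degrees and $P$ and $\bar c$ are rational, both this catalogue and the tripartite one are finite and have rational weights. This completes the proof of the main result.

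\section{Weak and strong transitivity revisited}
\label{Sec:cons}
We first show that slowly decaying spectra are separated. Fix any $P$ with finite mean and unbounded degrees. Fix also a shape $\phi(k)\ge0$, with $\phi(1)=0$, such that $\phi(k)\to0$ and $(k-1)\phi(k)$ is unbounded on these degrees. Restrict $P$ to $k\le k_c$, normalize it, and let $\bar c=A\phi$.

As $k_c$ grows, $\phi_M=\max\phi$ becomes constant and $\phi_M-\sum_kq_k\phi(k)$ tends to a positive limit, whereas $M=\max_{k\le k_c}(k-1)\phi(k)$ diverges. Thus $k_s\le KM$ for some constant $K$. Choose $k_1$ so that $\phi(k)\le1/(7K)$ for $k>k_1$. Then $(k-1)\phi(k)\le M/7$ for $k_1<k<k_s$, and the same holds for $k\le k_1$ once $M$ is large. This is Eq.~(\ref{sep}). Consequently, {\it for every sufficiently large cut-off, the spectrum $A\phi$ is attainable if and only if}
\begin{equation}
A\le A_c=\frac{\sum_kq_k(k-1)\phi(k)}{\phi_M\,M}.
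\label{Ac}
\end{equation}
This threshold is exact at each such cut-off, with no correction term.

\subsection{Scale-free networks}
Let $P(k)\propto k^{-\gamma}$ for $k_0\le k\le k_c$, with $k_0\ge2$ and $\gamma>2$, and let $\bar c(k)=A(k-1)^{-\alpha}$ with $0<\alpha<1$. Equation~(\ref{Ac}) becomes
\begin{equation}
A_c=\frac{(k_0-1)^\alpha}{(k_c-1)^{1-\alpha}}\,\frac{\langle k(k-1)^{1-\alpha}\rangle}{\langle k\rangle},
\end{equation}
which scales as
\begin{equation}
A_c\sim\begin{cases}
k_c^{2-\gamma},&\alpha+\gamma<3,\\
k_c^{\alpha-1}\ln k_c,&\alpha+\gamma=3,\\
k_c^{\alpha-1},&\alpha+\gamma>3.
\end{cases}
\end{equation}

Weak transitivity would demand $A\le(k_c-1)^{\alpha-1}$. For $\alpha+\gamma<3$, this is too small by a factor of order $k_c^{3-\gamma-\alpha}$. In the same range $\lambda(k)\sim k^{2-\gamma}$, so Eq.~(\ref{lambda}) permits amplitudes of order $\min(1,k_c^{2-\gamma+\alpha})$, which are too large by a factor of order $k_c^{\min(\alpha,\gamma-2)}$. As an illustration, take the Internet exponents $\gamma=2.1$ and $\alpha=0.75$ quoted in Ref.~\cite{SB}. The two earlier bounds are of order $k_c^{-0.25}$ and $1$, whereas the true limit is of order $k_c^{-0.1}$.

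\subsection{Spectra of order $1/k$}
Now let the degrees be unbounded, with no cut-off. By our main result, a shape has an attainable positive multiple if and only if $(k-1)\phi(k)$ is bounded. The exponent in the weak transitivity condition is therefore right. The constant is not. Since $\bar m\le c_M\sum_kq_k(k-1)$, Eq.~(\ref{theta}) implies
\begin{equation}
\bar c(k)\le\frac{\nu}{k-1},\qquad\nu=\frac{\langle k(k-1)\rangle}{\langle k\rangle},
\label{nu}
\end{equation}
and {\it for every such $P$, no smaller constant can replace $\nu$}, which may be infinite.

To see this, let $0<A<\nu$ and choose a degree $k_1$ with $\sum_{k\le k_1}q_k(k-1)\ge A$. For $k_2>7k_1$, define
\begin{equation}
(k-1)\phi(k)=\begin{cases}
\min(k,k_1)-1,&k<k_2,\\
7(k_1-1),&k\ge k_2.
\end{cases}
\end{equation}
Here $\phi_M=1$ and $M=7(k_1-1)$. The degree $k_s$ is finite and does not increase with $k_2$. We can thus take $k_2\ge k_s$, which makes $\phi$ separated. The spectrum $\bar c=A\phi/M$ has $\theta=A/\sum_kq_k(k-1)\phi(k)\le1$. It is attainable, and it equals $A/(k-1)$ for all $k\ge k_2$.

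It follows that a distribution with unbounded degrees admits uncorrelated networks of strong transitivity precisely when $\nu>1$. This is the Molloy--Reed condition for a giant component in the unclustered random graph~\cite{MR}.

Finally, some hypothesis such as Eq.~(\ref{sep}) is needed for $\theta\le1$ to be sufficient. Take $\bar c(k)=A/(k-1)$ for all $k\ge2$, with $P(2),P(3)>0$. Equation~(\ref{mprod}) gives $m_{23}=\theta$. A vertex of degree three has on average $3q_2$ edges to vertices of degree two, each of multiplicity at most one. At most two of these edges lie in triangles, because three neighbors of degree two can have only one edge among them. Attainability therefore requires
\begin{equation}
\theta\le\frac{2}{3q_2}.
\end{equation}
For $q_2>2/3$ this is stronger than Eq.~(\ref{theta}). Hence the exact criterion does not extend to $\alpha=1$ for all distributions. Letting $q_2\to1$ also shows that the general constant $1/4$ cannot be raised above $2/3$.

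\section{Conclusions}
\label{Sec:concl}
We have replaced the weak transitivity condition for the simultaneous factorization of $P(k,k')$ and $Q(k,k',k'')$ by the inequality $c_M\mu_M\le\bar m$. It is necessary in all cases. It is also sufficient, for any degree distribution, whenever the spectrum is separated, which includes all power laws with $0<\alpha<1$ and a large cut-off. Overlapping triangles thus do not by themselves force degree correlations, and uncorrelated reference networks exist well inside the strong transitivity class.

Some questions remain open. For spectra that are not separated, such as flat ones, we have located the critical $\theta$ only between $1/4$ and $1$. The constants in Eq.~(\ref{sep}) have not been optimized, and they can require cut-offs beyond those of empirical networks. Our construction also lets the number of vertices be as large as needed, so it does not determine the smallest network in which the limit can be reached.

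\end{document}
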